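\documentclass[a4paper,11pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Ql}{\overline{\mathbb Q}_{\ell}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\coh}{{\rm H}}
\newcommand{\N}{{\rm N}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
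\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\numberwithin{equation}{section}

\begin{document}

\title{Affine Deligne-Lusztig varieties of higher level and cuspidal types for $\GL_2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ivanov showed that the cohomology of certain coverings of affine Deligne-Lusztig varieties realizes the Bushnell-Henniart parametrization of the unramified cuspidal representations of $\GL_2$ over a local field of characteristic $p>0$. We give a short proof of this theorem, for all $p$ and all admissible pairs. One explicit action of the additive group removes everything except a disjoint union of affine spaces, or of products of an affine space with a Hermitian curve. The cuspidal type can be read off from what remains.
\end{abstract}

\section{Introduction}

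The cuspidal representations of $\GL_2$ over a finite field occur in the $\ell$-adic cohomology of Drinfeld's curve, the example from which Deligne-Lusztig theory \cite{DL} grew. Over a local field, the analogous representations are the unramified cuspidal ones. They have an algebraic construction, by compact induction from cuspidal types \cite{BH}. In positive characteristic Ivanov \cite{Iv} gave a geometric construction, using affine Deligne-Lusztig varieties of higher level, and proved that the two agree. The purpose of this article is to prove his theorem by a short direct argument.

Let $k$ be the field with $q$ elements, $p$ its characteristic and $k_2 \subseteq \bar k$ its quadratic extension. Put $F = k((t))$, $E = k_2((t))$ and $L = \bar k((t))$, and let $\sigma$ act on $L$ by raising the coefficients to the $q$-th power. Let $G = \GL_2$ and $\fp = t\caO_L$. For integers $0 \leq m < n$ put
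\[ I^m = \mat{1+\fp^{m+1}}{\fp^m}{\fp^{m+1}}{1+\fp^{m+1}}, \qquad \dot w = \mat{0}{t^{-n}}{-t^n}{0}. \]
The variety studied in \cite{Iv} is the reduced locally closed subscheme
\[ X = X^m_{w_m}(1) = \{ gI^m \colon g^{-1}\sigma(g) \in I^m \dot w I^m \} \]
of the Ind-scheme $G(L)/I^m$. The group $G(F)$ acts on it from the left, and $e \in E^{\ast}$ acts by right multiplication with $\diag(e,\sigma(e))$.

A pair $(E/F,\chi)$, with $\chi$ a smooth character of $E^{\ast}$, is \emph{admissible} if $\chi$ does not factor through $\N_{E/F}$, or equivalently, if $\chi$ differs from $\chi^{\sigma} = \chi \circ \sigma$. Let $\bP_2^{\nr}(F)$ be the set of these pairs modulo $\chi \sim \chi^{\sigma}$, and $\cA_2^{\nr}(F)$ the set of classes of unramified irreducible cuspidal representations of $G(F)$. Bushnell and Henniart construct a bijection $\chi \mapsto \pi_{\chi}$ between these sets. Ivanov defines $R_{\chi}$ as the $\chi$-part of one particular cohomology group of $X$, where $m$ is the level $\ell(\chi)$ of $\chi$. Both definitions are recalled in Section \ref{sec:defs}. We prove the following, which is the main theorem of \cite{Iv}.

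\begin{mainthm}
For every admissible pair $(E/F,\chi)$ one has $R_{\chi} \cong \pi_{\chi}$. In particular, $R_{\chi}$ is irreducible, cuspidal and unramified, of level $\ell(\chi)$ and with central character $\chi|_{F^{\ast}}$, and $\chi \mapsto R_{\chi}$ is a bijection $\bP_2^{\nr}(F) \to \cA_2^{\nr}(F)$.
\end{mainthm}

The idea is as follows. Taking the second column of $g$ and twisting, we pass from $X$ to the analog $Y_m \subseteq (\caO_L/t^{m+1})^2$ of Drinfeld's curve and to a minimal character $\chi$. Fix the lower half of the $t$-adic digits of a point $v \in Y_m$. The equation of $Y_m$ is then additive in the upper half. Unless $\sigma^2(v) \equiv v \bmod t^s$, where $s = \lfloor \frac{m+1}{2} \rfloor$, we can write down a $\bG_a$-action on the set of solutions which forces the $\chi$-part of its cohomology to vanish (Lemma \ref{lm:key}). The points with $\sigma^2(v) \equiv v \bmod t^s$ fall into pieces which $G(\caO_F)$ permutes transitively. Up to the center, the stabilizer of a piece is the group carrying the cuspidal type, and the $\chi$-part of the cohomology of the piece is the type itself.

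We compare this with earlier work. The proof in \cite{Iv} determines the Betti numbers by induction on the level, and the Frobenius eigenvalues by a maximality argument in the style of \cite{BW}. It then computes characters by counting points, and identifies the result by means of a strengthened intertwining theorem. None of these steps occurs below. Much more general results have been obtained since. Chan and Ivanov \cite{CI} treat inner forms of $\GL_n$, and Chen and Stasinski \cite{CS1,CS2} identify generic higher Deligne-Lusztig representations with induced ones. Closest to this article are the works of Nie \cite{Ni}, Ivanov and Nie \cite{IN1,IN2}, Liu and Nie \cite{LN} and especially Takaya \cite{Ta}; see also \cite{LNY}. The principle that the generic part of the cohomology is carried by a subvariety of half the depth is due to these authors, and \cite{Ta} includes $p=2$ and the concentration in one degree. These works go through filtrations by affine roots or by depth and through the cohomology of Artin-Schreier sheaves, and the passage from the locus of positive depth to the whole variety is a separate step.

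Our contribution is to replace all of this, for $\GL_2$, by two formulas. Formula \eqref{eq:xi} removes the whole complement of the half-depth locus at once, including its part of depth zero, with no stratification and no induction. Formula \eqref{eq:action} then identifies the type. The characteristic plays no role in either. The device of extending a finite group action to a connected group comes from \cite{DL} \S6, and was used over finite rings in \cite{Lu} and \cite{CS1}. The coordinates in Section \ref{sec:X} are adapted from \cite{Iv}, the description by a vector and its Frobenius translates appears in \cite{DL} 2.2 and \cite{CI}, and the relation of the Hermitian curve to Heisenberg representations is well known (cf.\ \cite{BW}).

Besides general properties of $\ell$-adic cohomology, we quote two things: the classical cohomology of Drinfeld's curve, which is used only for twists of characters of level zero, and the construction and properties of $\pi_{\chi}$ from \cite{BH}. No result of \cite{Iv} or of the later works just discussed is used.

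\subsection*{Outline of the paper}

Section \ref{sec:coverings} reduces the cohomology of $X$ to that of the varieties $Y_j$. Section \ref{sec:computations} computes the latter. In Section \ref{sec:reps} we recall the cuspidal types and deduce Theorem \ref{thm:main}.

\section{The coverings for $\GL_2$}\label{sec:coverings}

\subsection{Notation and preliminaries}\label{sec:notation}

Let $Z \cong F^{\ast}$ be the center of $G(F)$, let $K = G(\caO_F)$, and let $K^i = 1 + t^i M_2(\caO_F)$ for $i \geq 1$. We write $U_E, U_F$ for the unit groups and $U_E^i, U_F^i$ for their usual filtrations. For a character $\phi$ of $F^{\ast}$ or $U_F$ put $\phi_E = \phi \circ \N_{E/F}$.

Varieties are reduced and taken over $\bar k$. We fix a prime $\ell \neq p$, write $\coh_c^i(V) = \coh_c^i(V,\Ql)$ and ignore Tate twists. An automorphism $f$ of $V$ acts on cohomology by $(f^{-1})^{\ast}$. We use this rule for left and right actions alike, so that the two actions of $F^{\ast}$ on $\coh_c^i(X)$ agree. If an abelian group acts on a vector space $W$, then $W[\chi]$ is the largest quotient on which it acts by $\chi$. For a finite group this is also the $\chi$-eigenspace. We will use the following standard facts.
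\begin{itemize}
\item[(A)] A connected algebraic group acting on a separated scheme $V$ of finite type acts trivially on $\coh_c^i(V)$ (\cite{DL} 6.4, 6.5).
\item[(B)] The trace map gives $\coh_c^i(V \times \bA^d) \cong \coh_c^{i-2d}(V)$. This is compatible with every automorphism of $V \times \bA^d$ which lies over an automorphism of $V$.
\end{itemize}

For $j \geq 0$ we regard $A_j = \caO_L/t^{j+1}$ as an affine space of dimension $j+1$. Let $\Omega_j \subseteq A_j$ be the open set of those $a$ with $a \bmod t \notin k$, and let $T_j = U_E/U_E^{j+1}$ be the group of $\sigma^2$-fixed points of $A_j^{\ast}$. For a column vector $v$ over $L$ or $A_j$ put
\[ \delta(v) = \det(v,\sigma(v)). \]
Fix $\omega \in k_2 \sm k$ and let $v_0 = \binom{\omega}{1}$ and $\varepsilon = \delta(v_0) = \omega - \omega^q$. Then $\sigma(\varepsilon) = -\varepsilon \neq 0$. Define
\[ Y_j = \{ v \in A_j^2 \colon \delta(v) \in \varepsilon \cdot (\caO_F/t^{j+1})^{\ast} \}. \]
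The group $K$ acts linearly on $Y_j$, and $T_j$ acts by scalars. Note that for $v$ over $\caO_L$ or $A_j$, the element $\delta(v)$ is a unit if and only if $v = D\binom{a}{1}$ with $D$ a unit and $a \bmod t \notin k$. In that case $\delta(v) = D\sigma(D)(a - \sigma(a))$.

\subsection{The structure of $X$}\label{sec:X}

\begin{prop}\label{prop:X}
There is an open and closed subvariety $X^0 \subseteq X$, stable under $K \times U_E$, such that $X = \coprod_{\gamma \in G(F)/K} \gamma X^0$ and
\[ X^0 \cong \{ (a,D) \in \Omega_{n+m-1} \times A_m^{\ast} \colon D\sigma(D)(a - \sigma(a)) \in (\caO_F/t^{m+1})^{\ast} \}. \]
If $gI^m \in X^0$ has coordinates $(a,D)$, then the second column of $g$ is $D\binom{a}{1}$ modulo $t^{m+1}$.
\end{prop}

\begin{proof}
First we claim that for $h = (h_{ij}) \in G(L)$,
\begin{equation}\label{eq:coset}
h \in I^m \dot w I^m \iff t^n h \equiv \mat{0}{1}{0}{0} \text{ and } \det h \equiv 1 \pmod{t^{m+1}}.
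\end{equation}
The conditions on the right hold for $\dot w$. They are invariant under $I^m$ on both sides, as $I^m$ is upper unipotent modulo $t^{m+1}$. Conversely, they imply $h_{11}/h_{12},\, h_{22}/h_{12} \in \fp^{m+1}$. So we can clear the diagonal of $h$ by lower unipotent elements of $I^m$, and what is left is $\diag(t^n h_{12}, \det h/(t^n h_{12}))\, \dot w \in I^m \dot w$.

Let $gI^m \in X$, let $g_1,g_2$ be the columns of $g$, and put $h = g^{-1}\sigma(g)$. From $\sigma(g_2) = h_{12}g_1 + h_{22}g_2$ and \eqref{eq:coset} we get
\begin{equation}\label{eq:g1}
g_1 \in t^n \caO_L^{\ast}\, \sigma(g_2) + \fp^{m+1} g_2.
\end{equation}
Thus $M = \caO_L g_2 + \caO_L \sigma(g_2)$ is a lattice containing $g\caO_L^2$ with colength $n$. Write $\sigma^2(g_2) = \lambda g_2 + \mu \sigma(g_2)$. Then $\lambda = -\sigma(\delta(g_2))/\delta(g_2)$ is a unit. As $\sigma$ preserves the maximum norm on $L^2$, it follows that $\mu \in \caO_L$. Hence $\sigma(M) = M$. So $M$ is the smallest $\sigma$-stable lattice containing $g\caO_L^2$, and it depends only on $gI^m$.

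The $\sigma$-stable lattices are the $\gamma\caO_L^2$ with $\gamma \in G(F)/K$. The points of $X$ belonging to a given $M$ are those for which $g\caO_L^2 \subseteq M$ with colength $n$, so they form a closed subset. Each finite type subscheme of $X$ meets only finitely many of these subsets, because only finitely many $\sigma$-stable lattices lie between two given lattices. Therefore the subsets are also open. Let $X^0$ be the one with $M = \caO_L^2$. It is stable under $K \times U_E$, and the others are its translates.

On $X^0$ the element $\delta(g_2)$ is a unit, and $g_1 \in t^{m+1}\caO_L^2$ by \eqref{eq:g1}. Subtracting from $g_1$ an element of $\fp^{m+1}g_2$, we obtain a representative
\[ g = g(a,C,D) = \mat{t^n C}{Da}{0}{D}, \qquad a \in \caO_L, \quad C,D \in \caO_L^{\ast}. \]
Conversely, a point of $X$ with such a representative lies in $X^0$. We have
\begin{equation}\label{eq:quotient}
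g(a,C,D)^{-1} g(a',C',D') = \mat{C'/C}{t^{-n}C^{-1}D'(a'-a)}{0}{D'/D}.
\end{equation}
The cosets $g(a,C,D)I^m$ form an orbit of the upper triangular subgroup of $G(\caO_L)$. Formula \eqref{eq:quotient}, which is valid with coefficients in any $\bar k$-algebra, identifies this orbit with $A_{n+m-1} \times A_m^{\ast} \times A_m^{\ast}$. By \eqref{eq:coset} and \eqref{eq:quotient}, a point of it lies in $X$ if and only if $C = \sigma(D)(\sigma(a) - a)$ and $\sigma(CD) = CD$ in $A_m$. Eliminating $C$ gives the description of $X^0$. Finally, $g_2 \bmod t^{m+1}$ does not depend on the representative, since $g_1 \in t^{m+1}\caO_L^2$.
\end{proof}

\begin{cor}\label{cor:reduction}
Let $0 \leq j \leq m$, let $\chi$ be a character of $T_j$ and $\phi$ a character of $U_F/U_F^{m+1}$. For all $i$ there is an isomorphism of $K$-representations
\[ \coh_c^i(X^0)[\chi\phi_E] \cong (\phi \circ \det) \otimes \coh_c^{i - 2(n+m-j-1)}(Y_j)[\chi^{\sigma}]. \]
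\end{cor}

\begin{proof}
The function $\nu = \delta(g_2) \bmod t^{m+1}$ on $X^0$ takes values in the finite set $(\caO_F/t^{m+1})^{\ast}$, so it is locally constant. It satisfies $\nu(\gamma x e) = \det(\gamma)\N_{E/F}(e)\nu(x)$ for $\gamma \in K$, $e \in U_E$. Multiplication by $\phi^{-1} \circ \nu$ therefore identifies $(\phi \circ \det) \otimes \coh_c^i(X^0)[\chi]$ with $\coh_c^i(X^0)[\chi\phi_E]$, and we may assume $\phi = 1$.

Choose $\kappa \in \bar k$ with $\kappa^{q+1} = \varepsilon$, and define $\pr \colon X^0 \to Y_j$ by $gI^m \mapsto \kappa g_2 \bmod t^{j+1}$. This map is $K$-equivariant and turns the action of $e \in U_E$ into that of $\sigma(e)$. With $S = a - \sigma(a)$, the equation of $X^0$ reads $\sigma^2(D)/D = S/\sigma(S)$. So $X^0 \to \Omega_{n+m-1}$ is a pullback of the Lang covering $D \mapsto \sigma^2(D)/D$ of $A_m^{\ast}$, hence a $T_m$-torsor. In the same way $Y_j \to \Omega_j$ is a $T_j$-torsor. Consequently $\pr$ induces
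\[ X^0/U_E^{j+1} \cong Y_j \times_{\Omega_j} \Omega_{n+m-1} \cong Y_j \times \bA^{n+m-j-1}. \]
The cohomology of the left side is the space of $U_E^{j+1}$-invariants in that of $X^0$. Now apply (B).
\end{proof}

\section{Cohomology of $Y_m$}\label{sec:computations}

\subsection{Level zero}\label{sec:zero}

The variety $Y_0 = \{ v \in \bar k^2 \colon \delta(v)^{q-1} = -1 \}$ is the classical Deligne-Lusztig curve of $\GL_2(k)$ (\cite{DL} 2.2). We recall its cohomology, which is due to Drinfeld (cf.\ \cite{DL}, Introduction, Theorem 4.2 and Corollary 9.9). Let $\chi$ be a character of $T_0 = k_2^{\ast}$ with $\chi \neq \chi^{\sigma}$. Then
\begin{equation}\label{eq:drinfeld}
\coh_c^i(Y_0)[\chi] = 0 \quad \text{for } i \neq 1, \qquad \coh_c^1(Y_0)[\chi] \cong \rho_{\chi}.
\end{equation}
Here $\rho_{\chi}$ is the cuspidal representation of $\GL_2(k)$ attached to $\chi$ in \cite{BH} 6.4. Its character is $(q-1)\chi(z)$ at a central element $z$, it is $-\chi(z)$ at $z$ times a non-trivial unipotent element, it is $-\chi(e) - \chi(e^q)$ at an element with an eigenvalue $e \in k_2 \sm k$, and it vanishes elsewhere.

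\subsection{Positive level}\label{sec:positive}

For the rest of Section \ref{sec:computations} let $m \geq 1$, $A = A_m$ and $Y = Y_m$. Put
\[ s = \left\lfloor \tfrac{m+1}{2} \right\rfloor, \quad r = \left\lfloor \tfrac{m}{2} \right\rfloor + 1, \qquad \text{so that} \quad r + s = m+1, \quad 1 \leq s \leq r \leq m. \]
Let
\[ \Gamma = \Gamma_m = \{ 1 + \lambda t^m \colon \lambda + \lambda^q = 0 \} \subseteq T_m \]
be the kernel of the norm $U_E^m/U_E^{m+1} \to U_F^m/U_F^{m+1}$.

The vectors $v_0, \sigma(v_0)$ form a basis of $\caO_E^2$. For $g \in M_2(F)$ define $b = b(g)$ and $c = c(g)$ in $E$ by
\begin{equation}\label{eq:bc}
g v_0 = b\, v_0 + c\, \sigma(v_0), \qquad \text{so that} \qquad g\sigma(v_0) = \sigma(c)\, v_0 + \sigma(b)\, \sigma(v_0).
\end{equation}
As $\omega, 1$ is an $\caO_F$-basis of $\caO_E$, the map $g \mapsto gv_0$ is a bijection $M_2(\caO_F) \to \caO_E^2$. We embed $E$ into $M_2(F)$ by sending $e$ to the matrix with $(b,c) = (e,0)$. Then $E^{\ast} \subseteq ZK$, and for $i \geq 1$ the group $U_E K^i$ consists of the $g \in K$ with $c(g) \equiv 0 \bmod t^i$.

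\begin{thm}\label{thm:Y}
Let $\chi$ be a character of $T_m$ which is non-trivial on $\Gamma$. Then $\coh_c^i(Y)[\chi] = 0$ for $i \neq m+1$, and
\[ \coh_c^{m+1}(Y)[\chi] \cong \Ind_{U_E K^s}^K W \]
for a representation $W$ of $U_E K^s$ with the following properties. Let $g \in U_E K^r$ and $b = b(g)$.
\begin{itemize}
\item[(i)] If $m$ is odd, then $\dim W = 1$ and $g$ acts by $\chi(b)$.
\item[(ii)] If $m$ is even, then $\dim W = q$. If $b \bmod t \in k$, then $g$ acts by the scalar $\chi(b)$. Otherwise $g$ has trace $-\chi(b)$.
\end{itemize}
\end{thm}

Consider the closed subvariety
\[ \Sigma = \{ v \in Y \colon \sigma^2(v) \equiv v \bmod t^s \}, \]
which is stable under $K \times T_m$. We need two lemmas, whose proofs are given in Section \ref{sec:lemmas}.

\begin{lm}[Key lemma]\label{lm:key}
The group $\Gamma$ acts trivially on $\coh_c^i(Y \sm \Sigma)$ for all $i$.
\end{lm}

\begin{lm}\label{lm:curve}
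Let $\cC$ be the affine curve $z^q + z = y^{q+1}$. Let $1 + \lambda t^m \in \Gamma$ act on it by $z \mapsto z + \lambda$, and $\zeta \in \mu_{q+1}$ by $y \mapsto \zeta y$. Let $\vartheta$ be a non-trivial character of $\Gamma$. Then $\coh_c^i(\cC)[\vartheta] = 0$ for $i \neq 1$. The space $\coh_c^1(\cC)[\vartheta]$ has dimension $q$, and every $\zeta \neq 1$ has trace $-1$ on it.
\end{lm}

\begin{proof}[Proof of Theorem \ref{thm:Y}]
By Lemma \ref{lm:key} and the long exact sequence of $\Sigma \subseteq Y$, we have $\coh_c^i(Y)[\chi] = \coh_c^i(\Sigma)[\chi]$. Modulo $t^s$, a point $v \in \Sigma$ equals $gv_0$ for a unique $g \in M_2(\caO_F/t^s)$, and $g$ is invertible because $\delta(gv_0) = \det(g)\varepsilon$. Multiplying $v$ by $e \in U_E$ replaces $g$ by $ge$. We obtain a locally constant map $\Sigma \to K/U_E K^s$, which is $K$-equivariant and $T_m$-invariant. If $\Sigma_0$ is its fiber over the trivial coset, then
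\begin{equation}\label{eq:induced}
\coh_c^i(Y)[\chi] \cong \Ind_{U_E K^s}^K \coh_c^i(\Sigma_0)[\chi].
\end{equation}

Write a point of $\Sigma_0$ as $v = x(v_0 + y\sigma(v_0))$ with $x \in A^{\ast}$ and $y \in t^s A$. The equation of $Y$ becomes
\begin{equation}\label{eq:Sigma0}
x\sigma(x)(1 - y\sigma(y)) \in (\caO_F/t^{m+1})^{\ast}.
\end{equation}
As $2s \geq m$, this equation forces $\sigma^2(x) \equiv x \bmod t^m$. In particular, all of its solutions $(x,y) \in A^{\ast} \times t^s A$ lie in $\Sigma_0$. The group $T_m$ acts by multiplication on $x$.

Let $\Sigma_1 \subseteq \Sigma_0$ be the closed subvariety on which $x \equiv 1 \bmod t^m$ and the expression in \eqref{eq:Sigma0} equals $1$. Every point of $\Sigma_0$ can be moved into $\Sigma_1$ by $T_m$: first arrange $x \equiv 1 \bmod t^m$, then use the surjectivity of the norm $U_E^m \to U_F^m$. Further, $\Gamma$ preserves $\Sigma_1$, and $e\Sigma_1$ is disjoint from $\Sigma_1$ for $e \in T_m \sm \Gamma$. So $\Sigma_0 = \coprod_{e \in T_m/\Gamma} e\Sigma_1$.

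On $\Sigma_1$ write $x = 1 + zt^m$. If $m$ is odd, then $r = s$ and $y\sigma(y) = 0$. If $m$ is even, then $r = s+1$ and $y\sigma(y) = y_s^{q+1}t^m$, where $y \in y_s t^s + t^r A$ with $y_s \in \bar k$. Since $t^r A \cong \bA^s$, we find
\[ \Sigma_1 \cong B \times \bA^s, \qquad B = \begin{cases} \{ z \colon z^q + z = 0 \} \cong \Gamma & \text{if $m$ is odd,} \\ \{ (z,y_s) \colon z^q + z = y_s^{q+1} \} = \cC & \text{if $m$ is even.} \end{cases} \]
Restriction to $\Sigma_1$ and (B) now give
\begin{equation}\label{eq:B}
\coh_c^i(\Sigma_0)[\chi] \cong \coh_c^i(\Sigma_1)[\chi|_{\Gamma}] \cong \coh_c^{i-2s}(B)[\chi|_{\Gamma}].
\end{equation}
Using Lemma \ref{lm:curve} for even $m$, we see that this vanishes unless $i = 2s + \dim B = m+1$, and that $W = \coh_c^{m+1}(\Sigma_0)[\chi]$ has the asserted dimension.

Finally, let $g \in U_E K^r$. In \eqref{eq:bc} we have $c \equiv 0 \bmod t^r$, so $\sigma(c)y = 0$ for $y \in t^s A$. Hence $g$ acts on $\Sigma_0$ by
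\begin{equation}\label{eq:action}
g(x,y) = \Big( bx, \ \frac{\sigma(b)y + c}{b} \Big).
\end{equation}
This is the composite of $b \in T_m$, which acts on $W$ by $\chi(b)$, with the automorphism $\tau \colon (x,y) \mapsto (x, (\sigma(b)y + c)/b)$, which commutes with $T_m$ and preserves $\Sigma_1$. For odd $m$, $\tau$ lies over the identity of $B$. For even $m$ it lies over $(z,y_s) \mapsto (z,\zeta y_s)$, where $\zeta \in \mu_{q+1}$ is the reduction of $\sigma(b)/b$ modulo $t$. We have $\zeta = 1$ exactly when $b \bmod t \in k$. So (i) and (ii) follow from \eqref{eq:B} and Lemma \ref{lm:curve}.
\end{proof}

\subsection{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lm:key}]
Let $f \colon Y \sm \Sigma \to A_{r-1}^2$ be reduction modulo $t^r$. It is $\Gamma$-invariant, as $r \leq m$. It suffices to show that $\Gamma$ acts trivially on the cohomology of each fiber of $f$. Indeed, by base change the $\vartheta$-part of $Rf_!\Ql$ then vanishes for every non-trivial character $\vartheta$ of $\Gamma$, and so does $\coh_c^i(Y \sm \Sigma)[\vartheta]$.

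Fix $v \in Y \sm \Sigma$. As $s \leq r$, the fiber through $v$ is $\Phi = Y \cap (v + t^r A^2)$. The vectors $v, \sigma(v)$ form a basis of $A^2$, and $\det(\sigma(v),\sigma^2(v)) = \sigma(\delta(v)) = -\delta(v)$. Hence
\[ \sigma^2(v) = v + u\,\sigma(v) \]
for some $u \in A$. Since $v \notin \Sigma$, the valuation of $u$ is at most $s - 1 = m - r$. So we can choose $h \in t^r A$ with $u\sigma(h) = t^m$. Define a homomorphism $\xi \colon \bG_a \to t^r A^2$ by
\begin{equation}\label{eq:xi}
\xi(\lambda) = \lambda^q t^m\, v - (\lambda + \lambda^q)\, h\, \sigma(v).
\end{equation}
As $t^{2r} = 0$ in $A$, we have for every $v' \in v + t^r A^2$
\begin{align*}
\delta(v' + \xi(\lambda)) - \delta(v') &= \det(\xi(\lambda), \sigma(v)) + \det(v, \sigma(\xi(\lambda))) \\
&= \big( \lambda^q t^m + \lambda^{q^2} t^m - (\lambda^q + \lambda^{q^2})\,\sigma(h) u \big)\, \delta(v) = 0.
\end{align*}
Thus $\bG_a$ acts on $\Phi$ by $v' \mapsto v' + \xi(\lambda)$. If $\lambda + \lambda^q = 0$, then $v' + \xi(\lambda) = (1 - \lambda t^m)v'$. So every element of $\Gamma$ acts on $\Phi$ as an element of $\bG_a$ does, and (A) finishes the proof.
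\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:curve}]
The closure $\overline{\cC}$ of $\cC$ in $\bP^2$ is a smooth curve of degree $q+1$ with one point at infinity. Hence $\coh_c^0(\cC) = 0$, all automorphisms act trivially on $\coh_c^2(\cC)$, and $\coh_c^1(\cC) = \coh^1(\overline{\cC})$ has dimension $q(q-1)$. An element $\zeta \neq 1$ of $\mu_{q+1}$ fixes exactly the $q$ points with $y = 0$ and the point at infinity. These fixed points are simple, as $\zeta$ has order prime to $p$. By the Lefschetz formula its trace on $\coh_c^1(\cC)$ is $2 - (q+1) = -(q-1)$.

Since $\cC/\Gamma = \bA^1$, the trivial character of $\Gamma$ does not occur in $\coh_c^1(\cC)$. The automorphisms $(z,y) \mapsto (e^{q+1}z, ey)$ with $e \in k_2^{\ast}$ commute with $\mu_{q+1}$, normalize $\Gamma$, and permute its $q-1$ non-trivial characters transitively. So the $q-1$ corresponding eigenspaces are isomorphic representations of $\mu_{q+1}$. It remains to divide the dimension and the trace by $q-1$.
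\end{proof}

\section{Representations of $\GL_2(F)$}\label{sec:reps}

\subsection{Definitions and the main result}\label{sec:defs}

Let $(E/F,\chi)$ be admissible. Its \emph{level} $\ell(\chi)$ is the least $m \geq 0$ such that $\chi$ is trivial on $U_E^{m+1}$. Its \emph{essential level} $\ell_{\rm ess}(\chi)$ is the minimum of $\ell(\chi\phi_E)$ over all characters $\phi$ of $F^{\ast}$. The pair is \emph{minimal} if the two levels agree. Following \cite{Iv}, take $m = \ell(\chi)$ and $n > m$, and put
\[ R_{\chi} = \coh_c^{2(n+m) - 1 - \ell_{\rm ess}(\chi)}(X)[\chi]. \]
(In \cite{Iv} the integer $n$ is even. We do not need this.)

Suppose that the pair is minimal of level $m$. If $m = 0$, then $\chi \neq \chi^{\sigma}$ on $T_0$, since both characters agree at $t$. If $m > 0$, then $\chi$ is non-trivial on $\Gamma_m$, since otherwise it would agree on $U_E^m$ with some $\phi_E$, and $\chi\phi_E^{-1}$ would have smaller level. So \eqref{eq:drinfeld}, respectively Theorem \ref{thm:Y}, applies to $\chi$.

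To such a pair, \cite{BH} \S19 attaches $\pi_{\chi} = \cInd_J^{G(F)} \Lambda_{\chi}$, where $Z \subseteq J \subseteq ZK$ and $\Lambda_{\chi}$ is the following representation of $J$, on which $Z$ acts by $\chi$. If $m = 0$, then $J = ZK$ and $\Lambda_{\chi}|_K$ is inflated from $\rho_{\chi}$ (\cite{BH} 19.1). Let $m > 0$, and take $r$, $s$ and the embedding of $E$ from Section \ref{sec:positive}. Then $J = E^{\ast}K^s$. Fix a character $\psi$ of $F$ which is trivial on $t\caO_F$ but not on $\caO_F$, and choose $\alpha \in t^{-m}\caO_E$ with $\chi(1+x) = \psi(\tr_{E/F}(\alpha x))$ for $x \in t^r\caO_E$. It defines the character $\psi_{\alpha}(g) = \psi(\tr(\alpha(g-1)))$ of $K^r$.

\smallskip
\textbf{Odd $m$} (\cite{BH} 19.3). Here $r = s$, and $\Lambda_{\chi}$ is the character which equals $\chi$ on $E^{\ast}$ and $\psi_{\alpha}$ on $K^r$.

\smallskip
\textbf{Even $m > 0$} (\cite{BH} 15.6, 19.4). Let $\theta$ be the character of $U_E^1 K^r$ which equals $\chi$ on $U_E^1$ and $\psi_{\alpha}$ on $K^r$. The group $J^1 = U_E^1 K^s$ has a unique irreducible representation $\eta$ containing $\theta$, and $\dim \eta = q$. The representation $\Lambda_{\chi}$ extends $\eta$ and satisfies $\tr \Lambda_{\chi}(e) = -\chi(e)$ for $e \in k_2 \sm k$.

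\smallskip
An arbitrary admissible $\chi$ can be written as $\chi_1\phi_E$ with $\chi_1$ minimal, and one sets $\pi_{\chi} = (\phi \circ \det) \otimes \pi_{\chi_1}$. By \cite{BH} \S19 and 20.2 Theorem, for every $q$, the class of $\pi_{\chi}$ is independent of all choices and $\pi_{\chi^{\sigma}} \cong \pi_{\chi}$. Moreover, $\pi_{\chi}$ has level $\ell(\chi)$ and central character $\chi|_{F^{\ast}}$, and $\chi \mapsto \pi_{\chi}$ is a bijection $\bP_2^{\nr}(F) \to \cA_2^{\nr}(F)$.

\begin{thm}\label{thm:main}
For every admissible pair $(E/F,\chi)$ one has $R_{\chi} \cong \pi_{\chi}$. In particular, $R_{\chi}$ is irreducible, cuspidal and unramified, of level $\ell(\chi)$ and with central character $\chi|_{F^{\ast}}$, and $\chi \mapsto R_{\chi}$ is a bijection $\bP_2^{\nr}(F) \to \cA_2^{\nr}(F)$.
\end{thm}

The proof will also show that $\coh_c^i(X)[\chi]$ vanishes in all other degrees.

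\subsection{Relation to cuspidal types}

\begin{prop}\label{prop:types}
Let $(E/F,\chi)$ be minimal of level $m \geq 0$. Then $\coh_c^i(Y_m)[\chi] = 0$ for $i \neq m+1$, and
\[ \coh_c^{m+1}(Y_m)[\chi] \cong \big( \Ind_J^{ZK} \Lambda_{\chi} \big)\big|_K. \]
\end{prop}

\begin{proof}
For $m = 0$ this is \eqref{eq:drinfeld}. Let $m > 0$. As $J = t^{\bZ} \times U_E K^s$, we have to show that the representation $W$ of Theorem \ref{thm:Y} is the restriction of $\Lambda_{\chi}$ to $U_E K^s$. For $e \in U_E$ we have $b(e) = e$. For $g \in K^r$ we have $b(g) \in U_E^r$, and computing the trace in the basis $v_0, \sigma(v_0)$ gives
\[ \psi_{\alpha}(g) = \psi\big( \tr_{E/F}(\alpha(b(g) - 1)) \big) = \chi(b(g)). \]
For odd $m$ the claim is now Theorem \ref{thm:Y}(i). For even $m$, Theorem \ref{thm:Y}(ii) shows that $W$ has dimension $q$ and that $U_E^1 K^r$ acts on it by $\theta$. Hence $W|_{J^1} \cong \eta$. By Schur's lemma, $W$ is the twist of $\Lambda_{\chi}|_{U_E K^s}$ by a character of $U_E K^s/J^1 = k_2^{\ast}$. A generator $e$ of $k_2^{\ast}$ has the same non-zero trace $-\chi(e)$ on both representations, so this character is trivial.
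\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m = \ell(\chi)$, and write $\chi = \chi_1\phi_E$ with $\chi_1$ minimal of level $j = \ell_{\rm ess}(\chi) \leq m$. Then $\phi$ is trivial on $\N_{E/F}(U_E^{m+1}) = U_F^{m+1}$. By Proposition \ref{prop:X} we have $\coh_c^i(X) = \cInd_K^{G(F)} \coh_c^i(X^0)$. Now $E^{\ast} = t^{\bZ} \times U_E$ and $ZK = t^{\bZ} \times K$, and $t$ acts on $X$ in the same way from both sides. Therefore
\[ \coh_c^i(X)[\chi] \cong \cInd_{ZK}^{G(F)} \coh_c^i(X^0)[\chi|_{U_E}], \]
where $t \in Z$ acts on the inducing space by $\chi(t) = \phi(t^2)\chi_1^{\sigma}(t)$. By Corollary \ref{cor:reduction}, this space is
\[ (\phi \circ \det) \otimes \coh_c^{i - 2(n+m-j-1)}(Y_j)[\chi_1^{\sigma}] \]
as a representation of $K$. Apply Proposition \ref{prop:types} to $\chi_1^{\sigma}$. The space vanishes unless $i = 2(n+m-j-1) + j + 1 = 2(n+m) - 1 - j$, which is the degree defining $R_{\chi}$. In this degree it is $(\phi \circ \det) \otimes \Ind_J^{ZK} \Lambda_{\chi_1^{\sigma}}$ as a representation of $ZK$, because the actions of $K$ and of $t$ both agree. Hence
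\[ R_{\chi} \cong (\phi \circ \det) \otimes \pi_{\chi_1^{\sigma}} \cong (\phi \circ \det) \otimes \pi_{\chi_1} = \pi_{\chi}. \]
The remaining assertions are the properties of $\pi_{\chi}$ recalled in Section \ref{sec:defs}.
\end{proof}

\end{document}
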